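\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ite}{\par\noindent$\bullet$~}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\sd}{\vartriangle}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\setminus}

\title[Subsets and orientations of oriented matroids]{Tutte polynomial, subsets and orientations of oriented matroids: nine specializations and local bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi's bijection $\Phi$ between the subgraphs and the orientations of an embedded graph restricts to a bijection for each of the nine evaluations $T(i,j)$, $0\le i,j\le 2$, of the Tutte polynomial. We give two closed formulas, both modeled on $\Phi$, which define bijections between the subsets and the orientations of an arbitrary oriented matroid. The first has all nine specializations, for any pair of dissecting atlases. The second requires one atlas to be triangulating and is \emph{locally} bijective, that is, it defines a unique sink orientation of the cube. It extends the bijection of Backman, Santos and Yuen from bases to all subsets, and it carries Ding's theorem on dissections from regular matroids to all oriented matroids. We then extend the recent identities of Bernardi and Fang to oriented matroids, in a local form and in a form with nine specializations. Lastly, we prove that $\Phi$ itself is locally bijective, whereas for some oriented matroids and signatures no linear order allows one bijection to have both properties.
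\end{abstract}

\maketitle

\section{INTRODUCTION}

The Tutte polynomial of a matroid $M$ with ground set $E$ and rank function $r$ is
$$T_M(x,y)=\sum_{S\subseteq E}(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)}.$$
Each of the nine values $T_M(i,j)$, $0\le i,j\le 2$, counts a family of subsets of $E$. When $M$ is oriented, each also counts a family of orientations. For a graph with a rooted embedding, Bernardi \cite{Ber} explained the nine coincidences by a single bijection $\Phi$. It sends connected subgraphs to root-connected orientations, and forests to representatives of the outdegree sequences. It also sends \emph{internal} subgraphs to acyclic orientations and \emph{external} subgraphs to strongly connected ones.

The families of orientations for $i=1$ or $j=1$ depend on a choice, typically of a positive direction for each circuit and each cocircuit (a pair of \emph{signatures}). Later work has widened either this choice or the class of matroids. The active bijection of Gioan and Las Vergnas \cite{GLV} applies to every oriented matroid. It has the nine specializations and even preserves activities, but its signatures are read off a linear order and a reference orientation. Backman, Baker and Yuen \cite{BBY} allowed signatures given by generic linear data, and Backman, Santos and Yuen \cite{BSY} allowed any generic lifting and extension of any oriented matroid. These two bijections are defined on bases only.

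Ding \cite{D1,D2} treated all subsets and replaced signatures by the more general \emph{dissecting atlases}, which include Bernardi's orientations of spanning trees. His theorem needs a regular matroid and one \emph{triangulating} atlas, and it does not cover $i=0$ or $j=0$. He noted that his injectivity argument for bases works in oriented matroids. His extension to subsets, however, rests on reversal classes, which are too few outside the regular case \cite{GY}. Dissections are singled out in \cite{BSY} as the part of his theory with no counterpart for oriented matroids. In another direction, Bernardi and Fang \cite{BF} recently showed that the subgraphs and the orientations of a graph stay equinumerous under a large family of connectivity constraints.

In this paper we remove these restrictions. For every oriented matroid and every atlas that is dissecting on both sides, we give an explicit bijection $\Omega$ with the nine specializations (Theorem \ref{thm:Omega}). When one side is triangulating, we give an explicit bijection $\Theta$ which extends the atlas itself (Theorem \ref{thm:Theta}). The map $\Theta$ is \emph{locally bijective}: any two subsets differ at some element at which their images also differ. This is the condition of Szab\'o and Welzl \cite{SW} for a unique sink orientation of the cube. It is known to arise from linear programs \cite{GS}, and Ding obtained it for his bijections in the form of a half-open tiling of the cube \cite{D1}. One would like a single bijection with the properties of both $\Omega$ and $\Theta$. We prove that Bernardi's $\Phi$ combines the nine specializations with local bijectivity, and that this is impossible in general for the activities of a linear order.

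The paper is organized as follows.
\ite Section \ref{sec:def} collects what we need about oriented matroids, activities and atlases.
\ite Section \ref{sec:look} defines $\Omega$ and $\Theta$ and states the two main theorems.
\ite Section \ref{sec:sep} contains a separation lemma, which is applied to $\Theta$ in Section \ref{sec:Theta} and to $\Omega$ in Section \ref{sec:Omega}.
\ite Section \ref{sec:K} adds the constraints of Bernardi and Fang. It also allows any activity given by a decision tree, including Bernardi's embedding-activities.
\ite Section \ref{sec:Phi} shows that $\Phi$ is locally bijective.
\ite Section \ref{sec:end} gives two counterexamples which mark the limits of the main theorems.

\section{DEFINITIONS}\label{sec:def}

\subsection{Oriented matroids}
A \emph{sign vector} is a map $V:E\to\{+,-,0\}$, and an \emph{orientation} is a sign vector without zeros. We say that $V$ \emph{meets} or \emph{misses} a set when its support does. The \emph{composition} $V\circ V'$ equals $V$ where $V$ is nonzero and $V'$ elsewhere. The empty composition is $0$. We say that $V$ \emph{agrees with $O$ on $A$} if $V(e)\in\{0,O(e)\}$ for all $e\in A$, and that $V$ is \emph{$O$-directed} if this holds for $A=E$.

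Let $M$ be an oriented matroid on $E$. Circuits and cocircuits are signed. We use the following standard facts \cite[Chapter 3]{BLSWZ}.
\begin{itemize}
\item[(M1)] Vectors are closed under negation and composition. Every vector is a composition of circuits which agree with it. The same holds for covectors and cocircuits.
\item[(M2)] \emph{Elimination.} If $V,V'$ are vectors with $V(e)=-V'(e)\ne0$, some vector vanishes at $e$ and equals $V\circ V'$ wherever $V$ and $V'$ do not have opposite signs. The same holds for covectors.
\item[(M3)] \emph{Orthogonality.} If a vector and a covector nowhere have opposite signs, their supports are disjoint.
\item[(M4)] \emph{Painting.} Let $E=A\uplus I\uplus J$, and give signs to the elements of $A$. Each $e\in A$ lies in the support of a vector missing $J$, or of a covector missing $I$, which agrees with these signs on $A$.
\end{itemize}
A nonzero covector meets every basis. The \emph{cyclic part} of an orientation is the union of its directed circuits, and its complement is the union of the directed cocircuits. The orientation is \emph{acyclic} if this part is empty and \emph{totally cyclic} if it is $E$.

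For two vectors (or two covectors) $V,V'$ and $e\in E$, we define $V\ominus_eV'$ as follows. If $V(e)=V'(e)\neq0$, it is a result of eliminating $e$ between $V$ and $-V'$. Otherwise it is $V\circ(-V')$. In both cases $V\ominus_eV'$ equals $V$ wherever $V'$ vanishes, and equals $-V'$ wherever $V$ vanishes. It vanishes at $e$ if $V(e)=V'(e)$.

\subsection{Activities}
Fix a linear order on $E$, and let $B$ be a basis. An element $e\notin B$ (resp. $e\in B$) is \emph{active} if it is the least element of its fundamental circuit (resp. cocircuit). Let $\Ext(B)$ and $\Int(B)$ be the sets of active elements outside and inside $B$. By a theorem of Crapo \cite{Cr}, every subset $S$ can be written uniquely as
$$S=(B\sm Y)\cup X,\qquad B\text{ a basis},\quad X\subseteq\Ext(B),\quad Y\subseteq\Int(B).$$
We keep this notation throughout, and write $B',X',Y'$ for a second subset $S'$.

An element $b\in B$ lies in the fundamental circuit of $e\notin B$ exactly when $e$ lies in the fundamental cocircuit of $b$. In that case $b$ and $e$ are not both active. Hence the fundamental circuits of the elements of $X$ lie in $S$, and the fundamental cocircuits of the elements of $Y$ miss $S$. In particular, $S$ is independent if and only if $X=\emptyset$, and spanning if and only if $Y=\emptyset$.

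We call $S$ \emph{internal} if $\Ext(B)=\emptyset$ and \emph{external} if $\Int(B)=\emptyset$. The expansion $T_M(x,y)=\sum_Bx^{|\Int(B)|}y^{|\Ext(B)|}$ gives the following counts.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & General & Spanning & External\\ \hline
General & $T_M(2,2)$ & $T_M(1,2)$ & $T_M(0,2)$\\ \hline
Independent & $T_M(2,1)$ & $T_M(1,1)$ & $T_M(0,1)$\\ \hline
Internal & $T_M(2,0)$ & $T_M(1,0)$ & $T_M(0,0)$\\ \hline
\end{tabular}
\end{center}

\subsection{Atlases}
An \emph{atlas} $\al$ assigns an orientation $\al_B$ to each basis $B$. Its values outside and inside the bases form the external and the internal atlas of Ding \cite{D2}. For $e\notin B$ (resp. $e\in B$), let $C_B^e$ (resp. $D_B^e$) be the fundamental circuit (resp. cocircuit) of $e$, signed so that its value at $e$ is $\al_B(e)$. The next definition is Ding's, read in an arbitrary oriented matroid.

\begin{Def}
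The atlas $\al$ is \emph{externally dissecting} if for all bases $B\ne B'$ there is a nonzero covector $W$ such that every $e$ in its support satisfies
\begin{equation}\label{eq:W}
\big(e\notin B\text{ and }W(e)=\al_B(e)\big)\quad\text{or}\quad\big(e\notin B'\text{ and }W(e)=-\al_{B'}(e)\big).
\end{equation}
It is \emph{internally triangulating} if, for all bases $B,B'$, no nonzero covector agrees with $\al_B$ on $B$ and with $-\al_{B'}$ on $B'$. The notions \emph{internally dissecting} and \emph{externally triangulating} are the dual ones: exchange vectors with covectors, and bases with their complements.
\end{Def}

\begin{lemma}\label{lem:tri}
Let $\al$ be internally triangulating and let $B\neq B'$ be bases. Some vector equals $\al_B$ on $B\sm B'$, equals $-\al_{B'}$ on $B'\sm B$, and misses $E\sm(B\cup B')$. Moreover $\al$ is internally dissecting.
\end{lemma}

\begin{proof}
Let $J=E\sm(B\cup B')$, and let $I$ be the set of $e\in B\cap B'$ with $\al_B(e)=\al_{B'}(e)$. Sign the other elements by $\al_B$ on $B$ and by $-\al_{B'}$ on $B'$. The covector alternative of (M4) is excluded by hypothesis. Composing the vectors given by (M4) proves both claims.
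\end{proof}

Let $\al$ be internally triangulating. A cocircuit is \emph{positive} if it agrees with $\al_B$ on $B$ for some basis $B$, and its opposite is then \emph{negative}. Every cocircuit is fundamental for some basis, up to sign, so it is positive or negative and not both. An orientation is \emph{cocircuit-compatible} if it has no negative directed cocircuit. For externally triangulating atlases we define positive circuits and \emph{circuit-compatible} orientations dually.

\smallskip\noindent\textbf{Examples.} Let $M'$ be a generic extension of $M$ by an element $f$. On $B$, let $\al_B$ be given by the circuit of $M'$ with support $B\cup\{f\}$ that is negative at $f$. This is internally triangulating by (M3), and the positive cocircuits form the signature used in \cite{BSY}. Dually, a generic lifting $\widetilde M$ by an element $g$ gives an externally triangulating atlas.

In a rooted graph, directing each spanning tree away from the root is an instance of the first construction, and cocircuit-compatible then means root-connected. Bernardi's tree orientations form an atlas of this kind which is also externally dissecting \cite{D2}.

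\section{A FIRST LOOK AT THE RESULTS}\label{sec:look}

Fix an oriented matroid $M$, a linear order on $E$ and an atlas $\al$. For a subset $S$ with $X=\{x_1>\dots>x_p\}$ and $Y=\{y_1>\dots>y_q\}$, put
\begin{equation}\label{eq:PQ}
P_S=(-C_B^{x_1})\circ\dots\circ(-C_B^{x_p}),\qquad Q_S=(-D_B^{y_1})\circ\dots\circ(-D_B^{y_q}).
\end{equation}
The vector $P_S$ is supported in $S$, and the covector $Q_S$ misses $S$. Our first map is
$$\Theta(S)=P_S\circ Q_S\circ\al_B .$$
As in \cite{Ber}, we start from the orientation of $B$ and use the fundamental circuits and cocircuits of the elements of $S\sd B$. In our setting these may conflict, and we give priority to the greater element.

The second map uses the decomposition of a basis due to Etienne and Las Vergnas \cite{ELV}. Define $F=F_B$ by scanning $E$ in increasing order:
\ite an element $e\notin B$ is in $F$ if all smaller elements of its fundamental circuit are in $F$;
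\ite an element $e\in B$ is in $F$ if some smaller element of its fundamental cocircuit is in $F$.

We shall see in Lemma \ref{lem:F} that $B\cap F$ is a basis of $M|F$. For each set $F$, fix once and for all a basis $G_F$ of $M/F$ and a basis $H_F$ of $M|F$. Put
$$\widehat C_B^e=C^e_{(B\cap F)\cup G_F}\quad(e\in F\sm B),\qquad \widehat D_B^e=D^e_{H_F\cup(B\sm F)}\quad(e\in B\sm F).$$
These are the fundamental circuits and cocircuits of $B$, possibly with their signs changed. No sign changes on a triangulating side. Define $\widehat P_S$ and $\widehat Q_S$ by \eqref{eq:PQ} with $\widehat C,\widehat D$ in place of $C,D$. Let $R_B$ be the composition of all the $\widehat C_B^e$ and $\widehat D_B^e$ in \emph{increasing} order of $e$; compositions of this kind appear in \cite{GLV}. Our second map is
$$\Omega(S)=\widehat P_S\circ\widehat Q_S\circ R_B .$$

\begin{Def}
Let $\Gamma$ be a map from subsets to orientations.
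\ite $\Gamma$ is \emph{locally bijective} if for all $S\ne S'$ there is $e\in S\sd S'$ with $\Gamma(S)(e)\ne\Gamma(S')(e)$.
\ite $\Gamma$ \emph{separates reversal classes} if, for $S\ne S'$, one cannot obtain $\Gamma(S')$ from $\Gamma(S)$ by reversing a directed vector $\Delta$ and a directed covector $\Delta^*$. Here $\Delta$ must be $0$ unless $S,S'$ are both independent, and $\Delta^*$ must be $0$ unless they are both spanning.
\end{Def}

Either property implies that $\Gamma$ is a bijection. Local bijectivity implies more: for \emph{every} $A\subseteq E$, the map $S\mapsto(S\cap A,\ \Gamma(S)|_{E\sm A})$ is a bijection.

Suppose that $M$ is regular. Orientations in the same circuit, cocircuit or circuit-cocircuit reversal class differ by reversing disjoint directed circuits, cocircuits or both. The numbers of classes are $T_M(2,1)$, $T_M(1,2)$ and $T_M(1,1)$ \cite{Gi,D2}. So if $\Gamma$ separates reversal classes, it maps the independent sets, the spanning sets and the bases to systems of representatives of these classes. For a graph, the circuit reversal classes are the outdegree sequences.

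\begin{thm}\label{thm:Omega}
Let $M$ be any oriented matroid, and let $\al$ be externally and internally dissecting. Then $\Omega$ is a bijection from subsets to orientations which separates reversal classes. Moreover:
\begin{enumerate}
\item $S$ is internal if and only if $\Omega(S)$ is acyclic;
\item $S$ is external if and only if $\Omega(S)$ is totally cyclic;
\item if $\al$ is externally triangulating, $S$ is independent if and only if $\Omega(S)$ is circuit-compatible;
\item if $\al$ is internally triangulating, $S$ is spanning if and only if $\Omega(S)$ is cocircuit-compatible.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:Theta}
Let $M$ be any oriented matroid, and let $\al$ be dissecting on one side and triangulating on the other. Then $\Theta$ is locally bijective and separates reversal classes. It satisfies $\Theta(B)=\al_B$ for every basis $B$, and statements (3) and (4) of Theorem \ref{thm:Omega} hold for $\Theta$.
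\end{thm}

For a generic lifting and extension, the restriction of Theorem \ref{thm:Theta} to bases is the bijection theorem of \cite{BSY}. Our proof does not use oriented matroid programming.

\smallskip\noindent\textbf{Example.} Take the triangle with arcs $a=v_0v_1$, $b=v_0v_2$, $c=v_1v_2$ and the order $c<a<b$. Direct the trees away from $v_0$, and let the cycle $v_0v_1v_2$ be positive. Signs are listed in the order $a,b,c$.
$$\begin{array}{c|cccccccc}
S&\emptyset&a&b&c&ab&ac&bc&abc\\ \hline
\Theta(S)&{-}{-}{-}&{+}{-}{-}&{-}{+}{+}&{-}{-}{+}&{+}{+}{+}&{+}{-}{+}&{+}{+}{-}&{-}{+}{-}\\
\Omega(S)&{-}{-}{-}&{+}{-}{-}&{-}{+}{+}&{-}{-}{+}&{+}{-}{+}&{+}{+}{+}&{+}{+}{-}&{-}{+}{-}
\end{array}$$

\section{A SEPARATION LEMMA}\label{sec:sep}

Both main theorems rest on the following lemma. We form the difference of two compositions term by term, and show that it cannot be orthogonal to a covector satisfying \eqref{eq:W}.

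\begin{lemma}\label{lem:sep}
Let $B\ne B'$ be bases and let $W$ be a nonzero covector satisfying \eqref{eq:W}. Let $X\subseteq\Ext(B)$ and $X'\subseteq\Ext(B')$, and let $P,P'$ be the corresponding vectors in \eqref{eq:PQ}. Then no vector $V_0$ satisfies the following conditions for all $e$ in the support of $W$:
\begin{itemize}
\item[(a)] if $e\in B\sm(B'\cup X')$, then $(P\circ V_0)(e)=\al_{B'}(e)$;
\item[(a$'$)] if $e\in B'\sm(B\cup X)$, then $(P'\circ(-V_0))(e)=\al_B(e)$;
\item[(b)] if $e\notin B\cup B'$, then $\al_B(e)=-\al_{B'}(e)$ when $e\in X\sd X'$, and $V_0(e)=0$ when $e\notin X\sd X'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $V_0$ exists. Put $A_x=-C_B^x$ for $x\in X$ and $A_x=0$ otherwise, and define $A'_x$ likewise from $B',X'$. Let $V_1$ be the composition of the vectors $A_x\ominus_xA'_x$ in decreasing order of $x$, and let $V=V_1\circ V_0$. Take $e$ in the support of $W$. By \eqref{eq:W}, $e\notin B\cap B'$.

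\ite \emph{If $e\in B\sm B'$, then $V(e)=-W(e)$.} Here $W(e)=-\al_{B'}(e)$. If $e\notin X'$, every $A'_x$ vanishes at $e$. So $V_1(e)=P(e)$, and (a) gives $V(e)=\al_{B'}(e)$. If $e\in X'$, the terms with $x>e$ vanish at $e$, because an active element is the least element of its circuit. Since $A_e=0$, the term $x=e$ gives $V(e)=-A'_e(e)=\al_{B'}(e)$.

\ite \emph{If $e\in B'\sm B$, then $V(e)=-W(e)$.} Here $W(e)=\al_B(e)$, and the same argument with (a$'$) gives $V(e)=-\al_B(e)$.

\ite \emph{If $e\notin B\cup B'$, then $V(e)\in\{0,-W(e)\}$.} Only the term $x=e$ of $V_1$ can be nonzero at $e$. Suppose that $e\notin X\cup X'$, or that $e\in X\cap X'$ and $\al_B(e)=\al_{B'}(e)$. Then $V_1(e)=0$, and $V(e)=0$ by (b). In the remaining cases $\al_B(e)=-\al_{B'}(e)$. So $W(e)=\al_B(e)$, while $V_1(e)=-\al_B(e)$.

Thus $V$ and $-W$ nowhere have opposite signs. As $W$ meets $B$, it meets $B\sm B'$, where $V$ is then nonzero. This contradicts (M3).
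\end{proof}

\section{A LOCAL BIJECTION BETWEEN SUBSETS AND ORIENTATIONS}\label{sec:Theta}

In this section we prove Theorem \ref{thm:Theta}. By duality we may assume that $\al$ is externally dissecting and internally triangulating. We fix two subsets $S,S'$ and write $O=\Theta(S)$, $O'=\Theta(S')$. Note that $P_S$ and $Q_S$ are $O$-directed. We first compare the cocircuits.

\begin{lemma}\label{lem:Y}
Suppose that $O(e)=O'(e)$ for every $e\in S\sd S'$ in the support of $Q_S$ or of $Q_{S'}$. Then $Y=Y'$ and $Q_S=Q_{S'}$.
\end{lemma}

\begin{proof}
Call $y\in Y\cup Y'$ \emph{good} if $y\in Y\cap Y'$ and $D_B^y=D_{B'}^y$. Suppose that some element of $Y\cup Y'$ is not good, and let $y$ be the greatest one. By symmetry we may assume $y\in Y$. Put $D=-D_B^y$.

\ite \emph{$D$ agrees with $\al_{B'}$ on $B'\sm Y'$.} Let $e\in S'$ be in the support of $D$; then $e\notin S$. The elements of $Y$ greater than $y$ are good, so their cocircuits miss $S'$. Hence $D(e)=O(e)=O'(e)$, which shows that $D$ agrees with $O'$ on $S'$. By (M3), $D$ misses the support of $P_{S'}$. On the rest of $B'\sm Y'$ we have $O'=\al_{B'}$.

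\ite \emph{$D$ misses $Y'\sm\{y\}$.} An element of this set in the support of $D$ would be greater than $y$. It would then be good, hence in $B$. But $D$ meets $B$ only in $y$.

\ite \emph{We have $y\in Y'$ and $\al_{B'}(y)=\al_B(y)$.} Otherwise $D$ agrees with $\al_{B'}$ on all of $B'$. It also agrees with $-\al_B$ on $B$, which the triangulating condition forbids.

Since $y\in Y'$, the first two points apply to $D'=-D_{B'}^y$ as well. So $D'$ agrees with $\al_B$ on $B\sm\{y\}$. The covector $Z=D\ominus_yD'$ vanishes at $y$, equals $D$ on $B'\sm\{y\}$, and equals $-D'$ on $B\sm\{y\}$. It therefore agrees with $\al_{B'}$ on $B'$ and with $-\al_B$ on $B$, and so $Z=0$. Thus $D$ misses $B'\sm\{y\}$, which forces $D=\pm D'$. The signs at $y$ coincide, so $y$ is good. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose that $Y=Y'$, $Q_S=Q_{S'}$ and $B\ne B'$. Let $W$ be a nonzero covector satisfying \eqref{eq:W}. Then $O(e)\ne O'(e)$ for some $e\in S\sd S'$ in the support of $W$.
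\end{lemma}

\begin{proof}
Suppose not. We check the conditions of Lemma \ref{lem:sep} for the vector $V_0$ of Lemma \ref{lem:tri}. The covector $Q_S=Q_{S'}$ misses $S\cup S'$. Let $e$ be in the support of $W$.

If $e\in B\sm(B'\cup X')$, then $e\in S\sm S'$, because $Y=Y'\subseteq B'$. Hence
$$(P_S\circ V_0)(e)=(P_S\circ\al_B)(e)=O(e)=O'(e)=\al_{B'}(e).$$
This is (a), and (a$'$) is symmetric. If $e\notin B\cup B'$, then $V_0(e)=0$. If moreover $e\in X\sm X'$, then $e\in S\sm S'$ and $-\al_B(e)=O(e)=O'(e)=\al_{B'}(e)$. The case $e\in X'\sm X$ is symmetric. So (b) holds, contradicting Lemma \ref{lem:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Theta}]
The equality $\Theta(B)=\al_B$ is immediate.

\ite \emph{$\Theta$ is locally bijective.} Suppose that $O=O'$ on $S\sd S'$. Lemma \ref{lem:Y} gives $Y=Y'$ and $Q_S=Q_{S'}$, and Lemma \ref{lem:B} then gives $B=B'$. An element $x\in X\sm X'$ would lie in $S\sm S'$ and satisfy $O(x)=-\al_B(x)=-O'(x)$. So $X\subseteq X'$, and by symmetry $S=S'$.

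\ite \emph{Statements (3) and (4) hold.} If $Y\ne\emptyset$, then $-D_B^{y_1}$ is a negative directed cocircuit. If $Y=\emptyset$, a directed cocircuit misses the support of $P_S$ by (M3). It therefore agrees with $\al_B$ on $B$, and it is positive. This proves (4), and (3) is dual.

\ite \emph{$\Theta$ separates reversal classes.} Let $O'$ be obtained from $O$ by reversing $\Delta$ and $\Delta^*$ as in the definition. If $\Delta^*\ne0$, then by (M1) some cocircuit is $O$-directed while its opposite is $O'$-directed. This contradicts (4), so $\Delta^*=0$. If also $\Delta=0$, then $S=S'$ by injectivity.

We may thus assume that $X=X'=\emptyset$. By (M3), $\Delta$ misses the supports of $Q_S$ and $Q_{S'}$, so Lemma \ref{lem:Y} applies. Suppose that $B\ne B'$, and take $W$ as in \eqref{eq:W}. On the support of $\Delta$ we have $\Delta=\al_B=-\al_{B'}$. So $\Delta$ and $W$ nowhere have opposite signs, and their supports are disjoint. Then $O=O'$ on the support of $W$, against Lemma \ref{lem:B}. Hence $B=B'$ and $S=S'$.
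\end{proof}

\section{A BIJECTION WITH NINE SPECIALIZATIONS}\label{sec:Omega}

In this section we prove Theorem \ref{thm:Omega}. We begin with the properties of the set $F=F_B$, which go back to \cite{ELV}.

\begin{lemma}\label{lem:F}
The fundamental circuits of the elements of $F\sm B$ have union $F$, and each $b\in B\cap F$ lies in the fundamental circuit of some $a\in F\sm B$ with $a<b$. Moreover $\Ext(B)\subseteq F$, and $F$ is empty if and only if $\Ext(B)$ is. The dual statements hold for $E\sm F$ and $\Int(B)$.
\end{lemma}

\begin{proof}
Let $e\in F\sm B$, and let $b\ne e$ lie in its fundamental circuit. If $b<e$, then $b\in F$ by the rule for $e$. If $b>e$, then $b\in F$ by the rule for $b$. The existence of $a$ is the rule for $b$, and $\Ext(B)\subseteq F$ by the rule for elements outside $B$. The least element of a nonempty $F$ is not in $B$, and its circuit lies in $F$, so it is active. Finally, the two rules are exchanged by duality when $F$ is replaced by $E\sm F$.
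\end{proof}

It follows that $\Omega(S)$ is an orientation. It is the composition of a vector with support $F$ and a covector with support $E\sm F$. So \emph{the cyclic part of $\Omega(S)$ is $F_B$}. For $e\in F\sm B$, only one of the circuits $\widehat C_B^a$ contains $e$, and therefore
\begin{equation}\label{eq:sign}
\Omega(S)(e)=-\widehat C_B^e(e)\ \text{ if }e\in X,\qquad\Omega(S)(e)=\widehat C_B^e(e)\ \text{ if }e\notin X.
\end{equation}

\begin{lemma}\label{lem:Fsep}
Suppose that $F_B=F_{B'}=F$ and $B\cap F\ne B'\cap F$. Let $W$ be a nonzero covector satisfying \eqref{eq:W} for the bases $B_1=(B\cap F)\cup G_F$ and $B_1'=(B'\cap F)\cup G_F$. Then $\Omega(S)$ and $\Omega(S')$ differ at some element of $F$ in the support of $W$.
\end{lemma}

\begin{proof}
Suppose not. The elements of $F\sm B$ have the same fundamental circuits for $B$ and for $B_1$. So $X\subseteq\Ext(B_1)$ and $X'\subseteq\Ext(B_1')$, and the vectors $P,P'$ of Lemma \ref{lem:sep} are $\widehat P_S,\widehat P_{S'}$. Set $\widehat C_B^a=0$ for $a\in B\cap F$, and likewise for $B'$. Let $V_0$ be the composition of the vectors $\widehat C_B^a\ominus_a\widehat C_{B'}^a$ over $a\in F$, in increasing order. Let $e$ be in the support of $W$.

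\ite \emph{Conditions (a) and (a$'$) hold.} Let $e\in B_1\sm(B_1'\cup X')$, so that $e\in B\cap F$. Let $a$ be the least element with $\widehat C_B^a(e)\ne0$. By Lemma \ref{lem:F}, $a<e$. Since $e\notin B'$, the vectors $\widehat C_{B'}^{a'}$ with $a'\le a$ vanish at $e$. Hence $V_0(e)=\widehat C_B^a(e)=R_B(e)$. By \eqref{eq:sign},
$$(\widehat P_S\circ V_0)(e)=\Omega(S)(e)=\Omega(S')(e)=\al_{B_1'}(e).$$
Condition (a$'$) is symmetric.

\ite \emph{Condition (b) holds.} Let $e\notin B_1\cup B_1'$. If $e\notin F$, then $e\notin X\cup X'$ and $V_0(e)=0$. If $e\in F$, then \eqref{eq:sign} shows that $\al_{B_1}(e)=\al_{B_1'}(e)$ exactly when $e\notin X\sd X'$. In that case the term $a=e$ of $V_0$ vanishes at $e$, as do all the other terms.

This contradicts Lemma \ref{lem:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Omega}]
Statements (1) and (2) follow from Lemma \ref{lem:F} and the description of the cyclic part. For (3), recall that $\widehat C_B^e=C_B^e$ in the triangulating case. If $X\ne\emptyset$, then $-C_B^{x_1}$ is directed and negative. If $X=\emptyset$, a directed circuit lies in $F$. By \eqref{eq:sign} it agrees with $\al_B$ outside $B$, so it is positive. Statement (4) is dual.

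It remains to show that $\Omega$ separates reversal classes. Let $O'=\Omega(S')$ be obtained from $O=\Omega(S)$ by reversing $\Delta$ and $\Delta^*$ as in the definition.

\ite \emph{We have $F_B=F_{B'}$.} Let $V$ be the $O$-directed vector with support $F_B$. The vector $\Delta$ is supported in $F_B$, and $\Delta^*$ misses $F_B$. So $(-\Delta)\circ V$ is $O'$-directed, and $F_B\subseteq F_{B'}$. By symmetry the two sets are equal; call them $F$.

\ite \emph{We have $B\cap F=B'\cap F$.} Otherwise take $W$ as in Lemma \ref{lem:Fsep}. If $\Delta\ne0$, then $X=X'=\emptyset$. By \eqref{eq:sign}, at each element of both supports, \eqref{eq:W} then gives $W=O=\Delta$ or $W=-O'=\Delta$. By (M3) the supports of $W$ and $\Delta$ are disjoint, and this is also true if $\Delta=0$. So $O$ and $O'$ coincide on the elements of $F$ in the support of $W$, against Lemma \ref{lem:Fsep}.

\ite \emph{We have $X=X'$.} If $\Delta\ne0$, both sets are empty. If $\Delta=0$, then $O=O'$ on $F$. We conclude by \eqref{eq:sign}, since $\widehat C_B^e$ depends only on $e$, $F$ and $B\cap F$.

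Dually, $B\sm F=B'\sm F$ and $Y=Y'$. Hence $S=S'$.
\end{proof}

\section{CONNECTIVITY CONSTRAINTS}\label{sec:K}

In this section $M$ has ground set $E\uplus K$. Subsets and orientations are those of $E$, and every orientation is extended by the sign $+$ on $K$. Let $\cyc(O)$ be the set of elements of $K$ in the cyclic part of $O$. Let $\cyc(S)$ be the set of elements of $K$ that lie in a vector supported in $S\cup K$ and nonnegative on $K$.

For a graph with a set $K$ of extra arcs, Bernardi and Fang \cite{BF} proved that $\cyc(O)$ and $\cyc(S)$ are equidistributed. They obtained the same distribution for the mixed objects in which the edges of a given set $A$ are two-way or absent and the others are oriented. They also matched the reversal classes with a given value of $\cyc$ against forests and connected subgraphs. We strengthen their identities in two ways.

\subsection{A local bijection}

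\begin{thm}\label{thm:K}
Let $\al$ be an atlas of $M$ which is triangulating on both sides. There is a locally bijective map $S\mapsto O$ with the following properties.
\begin{enumerate}
\item Each $k\in K$ lies in an $O$-directed vector supported in $S\cup K$, or in an $O$-directed covector missing $S$.
\item $S$ is independent if and only if $O$ has no negative directed circuit inside $E$.
\item $S\cup K$ is spanning if and only if $O$ has no negative directed cocircuit inside $E$.
\end{enumerate}
\end{thm}

By (1) and (M3), $\cyc(O)=\cyc(S)$. The same set is obtained from the mixed object $(S\cap A,\,O|_{E\sm A})$, for every $A$. So this one map gives the equidistribution for all sets $A$ at once. For the proof, order the ground set so that $K$ precedes $E$.

\begin{lemma}\label{lem:lex}
Let $L\subseteq K$. Whenever $D_B^b$ meets $L$, reset $\al_B(b)$ so that $D_B^b$ is negative at its least element in $L$. Call the new atlas $\al'$. Let $Z$ be a covector which agrees with $\al'_B$ on $B$. If $Z$ meets $L$, it is negative at its least element in $L$. If $Z$ misses $L$, it agrees with $\al_B$ on $B$. In particular, $\al'$ is internally triangulating.
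\end{lemma}

\begin{proof}
Consider the cocircuits $D_B^b$, signed by $\al'$, with $Z(b)\ne0$. By (M3), their supports cover the support of $Z$. If they all miss $L$, then $Z$ misses $L$ and agrees with $\al_B$ on $B$.

Otherwise let $k$ be the least element of $L$ that they meet. Those which contain $k$ are negative there, and it suffices to show that $Z(k)=-$. This is clear if $k\in B$. If $k\notin B$, let $C$ be the fundamental circuit of $k$ with $C(k)=+$. Some $b\in B$ lies in the supports of both $C$ and $Z$. For each such $b$, (M3) gives $C(b)=D_B^b(b)=Z(b)$. Then (M3) for $C$ and $Z$ gives $Z(k)=-$.

The last claim follows by applying the first two to $Z$ and $-Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Fix $L\subseteq K$. Modify the internal part of $\al$ by Lemma \ref{lem:lex} for $L$, and its external part by the dual lemma for $K\sm L$. Let $\al^L$ be the result, and let $\Theta^L$ be its map on $E\cup K$. For an orientation $O$, put $\widetilde S=(\Theta^L)^{-1}(O)$ and $S=\widetilde S\cap E$. The letters $B,X,Y$ refer to $\widetilde S$. Our orientations all coincide on $K$. So by Theorem \ref{thm:Theta}, $O\mapsto S$ is a bijection whose inverse is locally bijective.

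\ite \emph{Either some element of $L$ lies in a directed covector missing $S$, or every element of $L$ lies in a directed vector supported in $S\cup K$.} If $Q_{\widetilde S}$ meets $L$, we are in the first case. Suppose that it misses $L$ and that the second case fails. By (M4), some covector $Z$ meets $L$ and agrees with $O$ on $S\cup K$. By (M3), $Z$ misses the support of $P_{\widetilde S}$, so it agrees with $\al^L_B$ on $B\sm Y$. Compose the cocircuits $D_B^y$, $y\in Y$, and then $Z$. The result agrees with $\al^L_B$ on $B$, and it equals $Z$ on $L$, where it is nonnegative. This contradicts Lemma \ref{lem:lex}.

\ite \emph{Either some element of $K\sm L$ lies in a directed vector supported in $S\cup K$, or every element of $K\sm L$ lies in a directed covector missing $S$.} This is the dual statement.

\ite \emph{Properties (2) and (3) hold for $S$ and $O$.} Circuits inside $E$ have the same signs for $\al$ and $\al^L$. If $X$ meets $E$, its greatest element gives a negative directed circuit inside $S$. Otherwise $S\subseteq B$. A directed circuit inside $E$ then misses the support of $Q_{\widetilde S}$, so it agrees with $\al^L_B$ outside $B$ and is positive. This proves (2), and (3) is dual.

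If the first alternative occurs in either of the first two points, then neither $\cyc(O)$ nor $\cyc(S)$ equals $L$. Otherwise both equal $L$, and (1) holds. So $O\mapsto S$ matches the orientations with $\cyc(O)=L$ to the subsets with $\cyc(S)=L$. We use it on these sets, for each $L$.

It remains to compare two pairs $(S,O)$ and $(S',O')$ for which some $k$ lies in $\cyc(S)\sm\cyc(S')$. By (1), $k$ lies in an $O$-directed vector supported in $S\cup K$ and in an $O'$-directed covector missing $S'$. By (M3) they have opposite signs at some element $e$. Then $e\in S\sm S'$ and $O(e)\ne O'(e)$.
\end{proof}

\subsection{Nine specializations for any decision tree}
Following Courtiel \cite{Co}, a \emph{decision tree} is a rule for examining the elements of $E$ one at a time. Each examined element is deleted or contracted, and the next one may depend on these outcomes. Given $S$, we delete the examined element if it is a loop of the current minor, and contract it if it is a coloop. In the other cases we contract it if it is in $S$ and delete it otherwise.

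We call $S$ \emph{internal} if no loop is met and \emph{external} if no coloop is met. For $K=\emptyset$, the decreasing order gives back the notions of Section \ref{sec:def}. The clockwise tour of Section \ref{sec:Phi} gives those of \cite{Ber}.

\begin{thm}\label{thm:tree}
Fix a generic lifting $\widetilde M$ and a generic extension $M'$ of $M$, and any decision tree. There is a bijection $S\mapsto O$ which satisfies $\cyc(O)=\cyc(S)$, properties (2) and (3) of Theorem \ref{thm:K}, and the following:
\begin{enumerate}
\item[(4)] $S$ is internal if and only if $O$ has no directed circuit inside $E$;
\item[(5)] $S$ is external if and only if $O$ has no directed cocircuit inside $E$.
\end{enumerate}
\end{thm}

The proof is by deletion and contraction, as in \cite{KW,BS,BHT}. The next lemma is a form of the one-edge argument of \cite{BF}. What is added here is that five instances of it can be satisfied by the same choice.

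\begin{lemma}\label{lem:one}
In an oriented matroid, orient all elements except $e$. Let $\Sigma$ be the set of signs for $e$ that put $e$ in the cyclic part. Let $c_s$ be the cyclic part minus $e$ when $e$ has sign $s$. Let $c_{\rm del}$ and $c_{\rm con}$ be the cyclic parts after deleting and contracting $e$. If $\Sigma\ne\{-s\}$, then $c_s=c_{\rm con}$ and $c_{-s}=c_{\rm del}$.
\end{lemma}

\begin{proof}
We have $c_{\rm con}=c_+\cup c_-$. If $t\notin\Sigma$, then $c_t=c_{\rm del}$. If $t\in\Sigma$, composing a directed circuit through $e$ with other vectors shows that $c_t=c_{\rm con}$. This settles the cases $\Sigma=\emptyset$ and $\Sigma=\{s\}$. If $\Sigma=\{+,-\}$, there are two vectors with support $c_{\rm con}\cup\{e\}$ that differ only at $e$. Eliminating $e$ gives $c_{\rm del}=c_{\rm con}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Give the sign $-$ to $f$ and $g$. By \cite[Section 3]{BSY}, an orientation is circuit-compatible exactly when it is acyclic in the lifting, and cocircuit-compatible exactly when it is totally cyclic in the extension. Consider the five oriented matroids
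$$\widetilde M\sm K,\qquad M\sm K,\qquad M,\qquad M/K,\qquad M'/K .$$
The conditions on $O$ in (2) and (4) say that the first and the second are acyclic. The third determines $\cyc(O)$. The conditions in (5) and (3) say that the fourth and the fifth are totally cyclic.

We use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $e$ be the first element examined. The lifting and the extension stay generic when we delete a non-coloop or contract a non-loop.

\ite \emph{Suppose that $e$ is a loop.} Apply induction to $M\sm e$, and put $e$ in $S$ exactly when its direction in $O$ is the negative circuit. Both sides of (4) are false. If $e\in S$, both sides of (2) are false. If $e\notin S$, then $e$ is parallel to $g$ in $\widetilde M$ with the same direction, so it does not affect acyclicity. The other conditions ignore a loop. The case of a coloop is dual.

\ite \emph{Suppose that $e$ is neither a loop nor a coloop.} Fix $O$ on $E\sm\{e\}$, and let $\Sigma_1,\dots,\Sigma_5$ be the sets of Lemma \ref{lem:one} for the five oriented matroids. A directed vector of one of them coincides on $E$ with a directed vector of the next. So $\Sigma_1\subseteq\dots\subseteq\Sigma_5$, and we can choose a sign $s$ with $\Sigma_i\ne\{-s\}$ for all $i$. If $O(e)=s$, put $e$ in $S$ and apply induction to $M/e$. If $O(e)=-s$, leave $e$ out and apply induction to $M\sm e$. This is a bijection.

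The element $e$ is not a loop in the first two matroids, nor a coloop in the last two. So all five conditions on $O$ can be read from the cyclic parts minus $e$, and they are preserved by Lemma \ref{lem:one}. The conditions on $S$ are plainly preserved too.
\end{proof}

\section{LOCAL BIJECTIVITY OF BERNARDI'S BIJECTION}\label{sec:Phi}

We return to a connected graph with a rooted embedding. In \cite{Ber}, a spanning tree $T$ orders the half-edges along its tour. This order defines the embedding-activities and an orientation $O_T$. It is convenient to use the reverse, \emph{clockwise} tour. We say that it \emph{meets} an edge when it first reaches one of its half-edges. We need three facts.
\begin{itemize}
\item[(B1)] The clockwise tour is a depth-first traversal of $T$. Its next step depends only on which of the edges already met are in $T$. The orientation $O_T$ directs each edge away from the half-edge at which it is met.
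\item[(B2)] An edge is active if and only if it is the last edge met in its fundamental cycle or cocycle.
\item[(B3)] Each subgraph is uniquely $S=(T\sm Y)\cup X$, with $X$ and $Y$ sets of active edges outside and inside $T$. The fundamental cycles of $X$ lie in $S$, the fundamental cocycles of $Y$ miss $S$, and all of them are $O_T$-directed. The orientation $\Phi(S)$ is obtained from $O_T$ by reversing their union.
\end{itemize}
Fact (B3) is in Sections 3--5 of \cite{Ber}. For the other two, write an edge as $\{h_1,h_2\}$ with $h_1<h_2$ in the order of \cite{Ber}. By Section 7 there, the clockwise tour meets the edges in decreasing order of $h_2$. It meets an edge at $h_1$ if the edge is in $T$, and at $h_2$ otherwise. This gives (B1). By Section 3.1 there, the half-edges of a non-tree edge interlace with those of each tree edge on its fundamental cycle. So the two edges compare in the same way by $h_1$ and by $h_2$, which gives (B2); see also \cite{Co}.

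By (B3), $\Phi$ is given by the formula for $\Theta$, with embedding-activities in place of those of a fixed order. Since the activities are different, the next theorem needs its own proof.

\begin{thm}\label{thm:Phi}
Bernardi's bijection $\Phi$ is locally bijective.
\end{thm}

\begin{proof}
Let $S\ne S'$ have trees $T$ and $T'$. Run the two clockwise tours together until they meet an edge $e$ of $S\sd S'$ or of $T\sd T'$. Let $H$ be the set of edges met before $e$. By (B1), $O_T$ and $O_{T'}$ give $e$ the same direction, say from $u$ to $w$.

Contract $H\cap T$ and delete $H\sm T$. By (B2), $e$ is active, for either tree, exactly when it is a loop or an isthmus of this minor. In that case $e\notin T\sd T'$, so $e\in S\sd S'$. An active edge is reversed only if it belongs to $X\cup Y$, so exactly one of $\Phi(S),\Phi(S')$ reverses $e$, and we are done.

So assume that $e$ is active for neither tree. By symmetry, $e\in S\cap T$ and $e\notin S'\cup T'$. We are done if exactly one of the two orientations reverses $e$. If both do, $e$ lies in a $\Phi(S)$-directed cycle inside $S$ and in a $\Phi(S')$-directed cocycle missing $S'$. By (M3), the two orientations differ at some edge of $S\sm S'$.

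There remains the case where neither orientation reverses $e$. For $c\in T$, let $N_c$ be the set of vertices below $c$ in $T$. Let $N$ be the union of $N_e$ and of the sets $N_y$ for $y\in Y\sm H$. No vertex of $N$ has been visited when $e$ is met. In particular $u\notin N$, while $w\in N$.

\ite \emph{No edge of $H\cap S=H\cap S'$ has an endpoint in $N$.} Such an edge is in $T$, or it is the last edge met in its fundamental cycle. In both cases its endpoints have been visited.

\ite \emph{An edge $a\notin H\cup\{e\}$ with exactly one endpoint in $N$ is not in $S$, and $\Phi(S)$ directs it out of $N$.} If that endpoint is in some $N_y$ with $y\in Y\sm H$, this follows from (B3). Otherwise it is in $N_e$, and $a$ is in the fundamental cocycle of $e$. Then $a\notin T$, and $a\notin X$ because $e$ is not reversed. As $a$ is met after $e$, the orientation $O_T$ directs it out of $N_e$. If $a$ were reversed, it would lie in the fundamental cocycle of some $y\in Y$. This $y$ would be met after $a$, and the head of $a$ in $O_T$ would be in $N_y\subseteq N$, which is false.

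\ite \emph{$\Phi(S')$ directs some edge of $S'$ from outside $N$ into $N$.} Since $\Phi(S')$ does not reverse $e$, the path of $T'$ from $u$ to $w$ lies in $S'$. It climbs through ancestors of $u$, which are not in $N$, and then descends. So it enters $N$ along an edge that $O_{T'}$ directs into $N$. If $\Phi(S')$ reverses this edge, then the edge lies in a $\Phi(S')$-directed cycle inside $S'$, and this cycle enters $N$ along another edge.

The edge found in the last point is not $e$, and it is not in $H$ by the first point. By the second point it lies in $S'\sm S$, and the two orientations differ on it.
\end{proof}

\section{CONCLUDING REMARKS}\label{sec:end}

\subsection{The two main theorems cannot be merged}
In view of Theorem \ref{thm:Phi}, it is natural to ask for a local bijection with the nine specializations in every oriented matroid. This fails even if the linear order may be chosen after the signatures.

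\begin{prop}
There is an oriented matroid with a generic extension such that, for every linear order, no locally bijective map satisfies statements (1) and (4) of Theorem \ref{thm:Omega}.
\end{prop}

\begin{proof}
Take the vectors $v_i=(\cos\frac{2\pi i}5,\sin\frac{2\pi i}5,1)$ for $1\le i\le5$, and the generic vector $f=(0,0,1)$. Let $m$ be the least element. Consider the two orientations which are $+$ on the other four elements. Both are acyclic, since $v_m$ is a vertex of the pentagon. Both are cocircuit-compatible, since $f$ lies in the cone of the other four vectors. Their preimages would therefore be internal bases. Every internal basis contains $m$, because $m$ would otherwise be active. But the two orientations differ only at $m$.
\end{proof}

We do not know whether, for every oriented matroid with a generic lifting and extension, \emph{some} decision tree allows both properties.

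\subsection{The triangulating hypothesis}
Theorem \ref{thm:Omega} needs no triangulating side, but Theorem \ref{thm:Theta} does. Ding \cite{D2} showed that without it two bases may land in the same reversal class. They may even receive the same orientation. Take the direct sum of two pairs of parallel elements $\{a,a'\}$ and $\{c,c'\}$. Listing signs in the order $a,a',c,c'$, put
$$\al_{ac}=\al_{a'c'}=({+}{+}{-}{+}),\qquad\al_{a'c}=({-}{+}{+}{+}),\qquad\al_{ac'}=({+}{-}{-}{-}).$$
Two bases that differ on $\{c,c'\}$ satisfy \eqref{eq:W} for a cocircuit on $\{c,c'\}$, and the other two pairs of bases satisfy it for a cocircuit on $\{a,a'\}$. The dual condition holds with circuits, the roles of $\{a,a'\}$ and $\{c,c'\}$ being exchanged. So $\al$ is dissecting on both sides, and no bijection extends it.

\end{document}
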